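\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\bX}{\mathbb X}
\newcommand{\bY}{\mathbb Y}
\newcommand{\mc}{\mathcal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Solution of the bivariate quartic tracial moment problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The bivariate quartic tracial moment problem asks which sequences, indexed by the words of length at most four in two noncommuting letters, are tracial moments of symmetric matrices. Bhardwaj and Zalar solved it for singular moment matrices $\mc M_2$, with the exception of rank 6 with the column relation $\bY^2=\mathbf 1$. Here the problem is solved for every rank. A noncommutative sequence has a representing measure if and only if an explicit convex subset of $\RR^5$ is nonempty. In that case one atom of size 2 and at most five atoms of size 1 suffice. For singular $\mc M_2$ four atoms of size 1 suffice, and this is optimal. For the relation $\bY^2=\mathbf 1$ the criterion consists of three linear matrix inequalities. Finally, an explicit example shows that, contrary to a theorem of Burgdorf and Klep, a positive definite $\mc M_2$ need not have a measure, and a trace-positive bivariate quartic need not be a sum of hermitian squares and commutators.
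\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

The truncated moment problem asks which finite lists of numbers are moments of a positive measure on $\RR^n$. In two variables and degree four the answer is known through the work of Curto, Fialkow, Nie and Yoo; see \cite{CF02,FN10,CY16} and the references therein. Burgdorf and Klep \cite{BK12} introduced a tracial version, in which points become tuples of symmetric matrices and monomials become traces of words. It is dual to the study of trace-positive polynomials, which arise in Connes' embedding problem \cite{KS08} and in trace optimization \cite{BCKP13}. Since the size of the matrices is unrestricted, a basic question is how large they have to be.

The bivariate quartic case is governed by a $7\times7$ moment matrix $\mc M_2$. Bhardwaj and Zalar \cite{BZ18} solved it for $\Rank\mc M_2\le5$ and reduced rank 6 to the four column relations
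$$\bY^2=\mathbf 1-\bX^2,\qquad \bX\bY+\bY\bX=\mathbf 0,\qquad \bY^2=\mathbf 1+\bX^2,\qquad \bY^2=\mathbf 1.$$
They settled the first two in \cite{BZ18} and the third in \cite{BZ21}. In each of these the criterion consists of linear matrix inequalities (LMIs) and a condition comparing a rank with the cardinality of a variety. The measures found have one atom of size 2 and up to five or six atoms of size 1. For the fourth relation they proved that atoms of size 3 can be avoided \cite{BZ21}, but larger atoms and the existence question were left open.

The nonsingular case has been regarded as settled. By \cite[Theorem 3.1]{BK10} (see also \cite{Caf13}), every trace-positive bivariate quartic is a sum of hermitian squares and commutators, and by duality every sequence with $\mc M_2\succ0$ has a measure. These statements are in current use, e.g., in \cite{BZ18,BZ21,Ker26}. We show that both are false. So the nonsingular case needs a solution as well, and our method treats all ranks at once. None of our proofs uses \cite{BK10}.

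\subsection{Bivariate quartic tracial moment problem}

We keep the terminology of \cite{BZ18}.

\subsubsection{Sequences and measures}
The free algebra $\RR\langle X,Y\rangle$ carries the involution $*$ that reverses words. A \textbf{tracial sequence} is a real sequence $\beta=(\beta_w)_{|w|\le4}$ that is invariant under cyclic permutation and reversal of the word $w$. It has 16 free entries. Its \textbf{Riesz functional} is the linear map $L_\beta$ with $L_\beta(w)=\beta_w$, and its \textbf{moment matrix} is $\mc M_2=(\beta_{u^*v})_{|u|,|v|\le2}$. The column of $\mc M_2$ indexed by $w$ is written $w(\bX,\bY)$.

Let $\Tr$ be the normalized trace and $\tr$ the usual one. We say that $\beta$ \textbf{admits a measure} if
$$\beta_w=\sum_{i=1}^N\lambda_i\Tr w(X_i,Y_i)\qquad(|w|\le4),$$
where $\lambda_i>0$ and each \textbf{atom} $(X_i,Y_i)$ is a pair of real symmetric matrices of some \textbf{size} $t_i$. We do not normalize $\beta_1$. The \textbf{bivariate quartic tracial moment problem (BQTMP)} is to decide which $\beta$ admit a measure. A measure has \textbf{type} $(m_1,\dots,m_r)$ if it has $m_j$ atoms of size $j$ and $m_r\neq0$. It is \textbf{minimal} if $(r,m_r,\dots,m_1)$ is lexicographically smallest.

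Put
$$\kappa=\kappa(\beta):=\tfrac12(\beta_{X^2Y^2}-\beta_{XYXY}).$$
For a single atom, $\kappa=\Tr W^2$, where $W=\frac1{2i}(XY-YX)$ is hermitian. Thus $\kappa\geq0$ is necessary for a measure. If $\kappa=0$, all atoms commute and the problem is the classical one. We therefore study sequences with $\kappa>0$, which we call \textbf{noncommutative (nc)}.

\subsubsection{Two quadratic forms}
Let $\mc P$ be the space of polynomials of degree at most 2 in commuting variables $x,y$. For $p\in\mc P$ we define $p(X,Y)$ by substituting $\frac12(XY+YX)$ for $xy$. The sequence $\beta$ gives the quadratic form
$$G_\beta(p):=L_\beta\big(p(X,Y)^2\big),\qquad p\in\mc P.$$
Let $\mc U$ be the convex set of positive definite $3\times3$ matrices with top left entry 1. Its elements are
$$U=U(z,V)=\begin{pmatrix}1&z^t\\ z&V+zz^t\end{pmatrix},\qquad z\in\RR^2,\quad V\succ0 .$$
With $\langle p,V\rangle:=\frac12\tr(V\nabla^2p)$ we define, for $V\succeq0$ and $V\succ0$ respectively,
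\begin{equation}\label{AB}
A_{z,V}(p):=\big(p(z)+\langle p,V\rangle\big)^2+\nabla p(z)^tV\,\nabla p(z),\qquad B_U:=\frac{A_{z,V}}{\det V}.
\end{equation}
Forms on $\mc P$ are identified with their matrices in the basis $1,x,y,x^2,xy,y^2$.

\subsection{Results}

Our main result solves the BQTMP with no assumption on the rank of $\mc M_2$.

\begin{theorem}\label{main}
Let $\beta$ be a nc sequence. The set
$$\mc S(\beta):=\{U\in\mc U:\ G_\beta-\kappa B_U\succeq0\}$$
is closed and convex, and the following statements are equivalent:
\begin{enumerate}
\item $\beta$ admits a measure.
\item $\beta$ admits a measure of type $(k,1)$ for some $k\ge0$.
\item $\mc S(\beta)\neq\emptyset$.
\end{enumerate}
\end{theorem}

No recursiveness or variety condition appears. For $\bY^2=\mathbf 1$, condition (3) becomes a system of LMIs (Corollary \ref{lmi}). The next theorem bounds $k$.

\begin{theorem}\label{count}
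Let $\beta$ be a nc sequence that admits a measure, and let $(k,1)$ be the type of a minimal measure.
\begin{enumerate}
\item If $\mc M_2$ is singular, then $k\le4$, and this bound is attained.
\item If $\mc M_2$ is nonsingular, then $k\le5$, and $k\ge4$ for some such $\beta$.
\end{enumerate}
\end{theorem}

We do not know whether $k=5$ occurs in (2).

A polynomial $f\in\RR\langle X,Y\rangle$ is \textbf{trace-positive} if $\Tr f\ge0$ on all pairs of real symmetric matrices. Part (1) below is also contained in \cite[Theorem 3.1]{BK10}, where it rests on the sum of squares statement. Thus it survives, while parts (2) and (3) show that the rest does not.

\begin{theorem}\label{counter}
\leavevmode
\begin{enumerate}
\item A polynomial in $\RR\langle X,Y\rangle$ of degree at most $4$ is trace-positive if its trace is nonnegative on all pairs of symmetric $2\times2$ matrices.
\item The polynomial
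\begin{equation}\label{f}
f=6\big[(X^2+Y^2-2)^2+(X^2-Y^2)^2+(XY+YX)^2\big]-X^3+3YXY
\end{equation}
is trace-positive, but it is not a sum of hermitian squares and commutators.
\item There is a tracial sequence with $\mc M_2\succ0$ that admits no measure.
\end{enumerate}
\end{theorem}

\subsection{Reader's guide}

Section \ref{prel} collects the preliminaries. In Section \ref{sol} we prove Theorem \ref{main} and apply it to the relation $\bY^2=\mathbf 1$. The main step is to split the trace along the eigenvectors of the commutator (Lemma \ref{key}). Section \ref{minimal} contains the proof of Theorem \ref{count}. Section \ref{pd}, which is independent of Section \ref{minimal}, contains the proof of Theorem \ref{counter}.

\section{Preliminaries}\label{prel}

In this section we translate the BQTMP into a statement about quadratic forms on $\mc P$.

\subsection{The form of a sequence}
We write $G(p,q)$ for the bilinear form belonging to a quadratic form $G$. The linear map $\beta\mapsto G_\beta$ is injective, and we denote its image by $\mc G$. For $G=G_\beta$ we also write $\kappa(G)$ and $\mc S(G)$. We have $\kappa(G)=G(x^2,y^2)-G(xy,xy)$. The number $G(p,q)$ depends only on the product $pq$ if $\deg pq\le3$, and for all $p,q$ if $\kappa(G)=0$.

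Invariance under reversal and cyclic permutation gives $L_\beta\big(p(X,Y)(XY-YX)\big)=0$ for $p\in\mc P$. Hence
\begin{equation}\label{split}
\mc M_2\ \text{ is congruent to }\ G_\beta\oplus(4\kappa).
\end{equation}

\subsection{Atoms of size at most 2}
An atom $w\in\RR^2$ of size 1 has the form $\delta_w(p):=p(w)^2$. An atom of size 2 can be written as $X=z_1I+X_0$, $Y=z_2I+Y_0$ with $X_0,Y_0$ traceless. Let $V\succeq0$ be the Gram matrix of $X_0,Y_0$ with respect to $\Tr$. Then $X_0^2=V_{11}I$, $Y_0^2=V_{22}I$ and $X_0Y_0+Y_0X_0=2V_{12}I$, so
$$p(X,Y)=\big(p(z)+\langle p,V\rangle\big)I+\partial_xp(z)X_0+\partial_yp(z)Y_0 .$$
Therefore the form of this atom is $A_{z,V}$. Every pair $(z,V)$ with $V\succeq0$ occurs, and $\kappa(A_{z,V})=\det V$. In particular $B_U\in\mc G$ and $\kappa(B_U)=1$. Note also that $A_{z,vv^t}=\frac12(\delta_{z+v}+\delta_{z-v})$, and that $E_U(p):=p(z)+\langle p,V\rangle$ is linear in $U$.

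\subsection{Affine linear transformations}
Let $\phi$ be an invertible affine map of $\RR^2$ with linear part $T$. As in \cite[\S2.5]{BZ18}, we may replace $G$ by $p\mapsto G(p\circ\phi)$ and each atom by its image under $\phi$. This sends $(z,V)$ to $(\phi(z),TVT^t)$, acts linearly on $U$, and multiplies both $\kappa$ and $\det V$ by $(\det T)^2$. Hence all statements below are invariant under such changes of variables.

\subsection{Commutative forms}
Let $p^{(2)}$ be the quadratic part of $p$. For $0\ne d\in\RR^2$ put $\delta_d^\infty(p):=p^{(2)}(d)^2$. We call this a \textbf{term at infinity} in the direction $d$. A form is \textbf{finite} if it is a nonnegative combination of finitely many $\delta_w$. We use the classical fact that five points of the projective plane, no four of them collinear, impose independent conditions on conics. Part (1) of the next lemma is the usual dual of Hilbert's theorem; compare \cite{FN10}.

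\begin{lemma}\label{cm}
Let $R\in\mc G$ satisfy $R\succeq0$ and $\kappa(R)=0$.
\begin{enumerate}
\item There is a decomposition $R=\sum_i\rho_i\delta_{w_i}+\sum_j\delta^\infty_{d_j}$ with finitely many terms and $\rho_i>0$. Every $p\in\ker R$ satisfies $p(w_i)=0$ and $p^{(2)}(d_j)=0$.
\item If $R$ is finite and $\Rank R\le4$, then $R$ is a nonnegative combination of four forms $\delta_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
After homogenizing, $R(p,q)=\Lambda(pq)$ for a linear functional $\Lambda$ on ternary quartic forms. Every nonnegative ternary quartic form is a sum of squares \cite{Hil88}, so $\Lambda$ is nonnegative on all of them. The evaluations at unit vectors of $\RR^3$ generate a closed convex cone, since they form a compact subset of an affine hyperplane that misses $0$. By separation, $\Lambda$ lies in this cone. This gives (1).

For (2), take a shortest representation by forms $\delta_w$. No four of its points are collinear, because Gaussian quadrature would replace them by three. If it had five or more points, the rank would be at least 5.
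\end{proof}

\section{Solution of the BQTMP}\label{sol}

In this section we prove Theorem \ref{main}. We first show that the form of any atom dominates a combination of forms $B_U$. We then merge these into a single one. Finally we show that the remainder can be made finite.

\subsection{Eigenvectors of the commutator}
The following proof extends the usual derivation of the Robertson--Schr\"odinger uncertainty relation \cite{Sch30}.

\begin{lemma}\label{key}
Let $(X,Y)$ be an atom of size $t$ and $W=\frac1{2i}(XY-YX)$. Let $\psi\in\CC^t$ be a unit vector with $W\psi=s\psi$, where $s\neq0$. Then there is $U\in\mc U$ such that
$$\|p(X,Y)\psi\|^2\ge s^2B_U(p)\qquad\text{for every }p\in\mc P.$$
\end{lemma}

\begin{proof}
Put $z=(\psi^*X\psi,\psi^*Y\psi)$, $X_0=X-z_1I$ and $Y_0=Y-z_2I$. The Gram matrix of $X_0\psi,Y_0\psi$ is
$$\begin{pmatrix}V_{11}&V_{12}+is\\ V_{12}-is&V_{22}\end{pmatrix}\succeq0$$
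for a real symmetric matrix $V$. Hence $V\succ0$ and $\det V\ge s^2$. Let $U=U(z,V)$.

Fix $p\in\mc P$ and write $g=\nabla p(z)$ and
$$P:=p(X,Y)=p(z)I+g_1X_0+g_2Y_0+p^{(2)}(X_0,Y_0).$$
Then $\psi^*P\psi=E_U(p)$. The matrices $\frac1{2i}[X_0,P]-g_2W$ and $\frac1{2i}[Y_0,P]+g_1W$ are linear combinations of $X_0W+WX_0$ and $Y_0W+WY_0$. We have $\psi^*(X_0W+WX_0)\psi=2s\,\psi^*X_0\psi=0$, and similarly for $Y_0$. Therefore
$$\operatorname{Im}\psi^*X_0P\psi=sg_2,\qquad\operatorname{Im}\psi^*Y_0P\psi=-sg_1 .$$

Now regard $\CC^t$ as a real Hilbert space with inner product $\operatorname{Re}\xi^*\eta$. The vectors $\psi,\ iX_0\psi,\ iY_0\psi$ have Gram matrix $(1)\oplus V$. Their inner products with $P\psi$ are $E_U(p),\ sg_2,\ -sg_1$. Projecting $P\psi$ onto their span gives
$$\|P\psi\|^2\ge E_U(p)^2+s^2(g_2,-g_1)V^{-1}(g_2,-g_1)^t=E_U(p)^2+\frac{s^2}{\det V}\,g^tVg .$$
Since $s^2\le\det V$, the right-hand side is at least $s^2B_U(p)$.
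\end{proof}

\subsection{Merging two atoms of size 2}

\begin{lemma}\label{merge}
Let $U_1,U_2\in\mc U$. There is a bijection $\theta\mapsto k$ of $(0,1)$ such that
$$B_{\theta U_1+(1-\theta)U_2}\preceq kB_{U_1}+(1-k)B_{U_2}.$$
\end{lemma}

\begin{proof}
Write $U_j=U(z^{(j)},V_j)$. After a linear change of variables, $V_j=\diag(a_j,b_j)$. Put $(\theta_1,\theta_2)=(\theta,1-\theta)$ and $(k_1,k_2)=(k,1-k)$. Let $a=\sum\theta_ja_j$, $b=\sum\theta_jb_j$ and $U=\sum\theta_jU_j=U(z,V)$. Then
$$z=\sum\theta_jz^{(j)},\qquad V=\diag(a,b)+\theta_1\theta_2(z^{(1)}-z^{(2)})(z^{(1)}-z^{(2)})^t .$$
The adjugate preserves the order of symmetric $2\times2$ matrices. So $\det V\ge ab$ and $V/\det V=(\adj V)^{-1}\preceq\diag(b^{-1},a^{-1})$, whence
$$B_U(p)\le\frac{\big(\sum\theta_jE_{U_j}(p)\big)^2}{ab}+\frac{\big(\sum\theta_j\partial_xp(z^{(j)})\big)^2}{b}+\frac{\big(\sum\theta_j\partial_yp(z^{(j)})\big)^2}{a}.$$
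On the other hand,
$$B_{U_j}(p)=\frac{E_{U_j}(p)^2}{a_jb_j}+\frac{\partial_xp(z^{(j)})^2}{b_j}+\frac{\partial_yp(z^{(j)})^2}{a_j}.$$
By the Cauchy--Schwarz inequality it suffices to choose $k$ so that
\begin{equation}\label{three}
\sum\frac{\theta_j^2a_jb_j}{k_j}\le ab,\qquad\sum\frac{\theta_j^2b_j}{k_j}\le b,\qquad\sum\frac{\theta_j^2a_j}{k_j}\le a .
\end{equation}

\smallskip\noindent\textbf{Case 1: $(a_1-a_2)(b_1-b_2)\le0$.} Take $k=\theta$. The last two inequalities in \eqref{three} are equalities. The first holds because $\sum\theta_ja_jb_j-ab=\theta_1\theta_2(a_1-a_2)(b_1-b_2)$.

\smallskip\noindent\textbf{Case 2: $(a_1-a_2)(b_1-b_2)>0$.} After exchanging the indices or the variables, we may assume that $a_1<a_2$ and $b_1/a_1\le b_2/a_2$. Take $k_j=\theta_ja_j/a$, which defines a bijection of $(0,1)$. The first and third inequalities are equalities, and
$$\sum\frac{\theta_j^2b_j}{k_j}=a\sum\theta_j\frac{b_j}{a_j}=b-\theta_1\theta_2(a_1-a_2)\Big(\frac{b_1}{a_1}-\frac{b_2}{a_2}\Big)\le b.\qedhere$$
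\end{proof}

\subsection{Removing terms at infinity}
In suitable coordinates, the next identity is the subtraction of the atoms $(0,\pm1)$ used in \cite[\S6.2]{BZ18}.

\begin{lemma}\label{absorb}
Let $U=U(z,V)\in\mc U$, $d\ne0$ and $\kappa>0$. There are $\tau>0$ and a finite form $\nu$ such that
$$\kappa B_U+\delta_d^\infty=\kappa B_{U'}+\nu,\qquad\text{where }U'=U(z,V+\tau dd^t).$$
\end{lemma}

\begin{proof}
Let $d_0$ be a multiple of $d$ with $d_0^tV^{-1}d_0=1$. Then $V-d_0d_0^t=vv^t$ for some $v\in\RR^2$, and $\det(V+sd_0d_0^t)=(1+s)\det V$. For $s>0$ we have
$$A_{z,V}+s\,\delta_{d_0}^\infty=\frac1{1+s}A_{z,V+sd_0d_0^t}+\frac s{1+s}A_{z,vv^t}.$$
Indeed, the gradient terms in \eqref{AB} are linear in $V$. The remaining terms agree because $(1+s)(E^2+sc^2)=(E+sc)^2+s(E-c)^2$ for $E=E_U(p)$ and $c=p^{(2)}(d_0)$. Now multiply by $\kappa/\det V$, and choose $s$ so that the term at infinity becomes $\delta_d^\infty$.
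\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Convexity of $\mc S(\beta)$ follows from Lemma \ref{merge}. On $\mc S(\beta)$ we have $\beta_1=G_\beta(1)\ge\kappa/\det U$. So $\det U$ is bounded away from $0$, and $\mc S(\beta)$ is closed. The implication $(2)\Rightarrow(1)$ is trivial.

We prove $(1)\Rightarrow(3)$. Let $(X,Y)$ be an atom of size $t$. Let $\psi_1,\dots,\psi_t$ be an orthonormal eigenbasis of $W$, with eigenvalues $s_j$. By Lemma \ref{key},
$$\Tr p(X,Y)^2=\frac1t\sum_j\|p(X,Y)\psi_j\|^2\ge\frac1t\sum_{s_j\ne0}s_j^2B_{U_j}(p),\qquad\text{and}\qquad\frac1t\sum_js_j^2=\Tr W^2 .$$
Summing over the atoms, we see that $G_\beta/\kappa$ dominates a finite convex combination of forms $B_{U_j}$. By repeated use of Lemma \ref{merge} it dominates a single $B_U$.

We prove $(3)\Rightarrow(2)$. For $U\in\mc S(\beta)$ the form $G_\beta-\kappa B_U$ satisfies the assumptions of Lemma \ref{cm}. We decompose it and remove the terms at infinity one at a time by Lemma \ref{absorb}. This gives $G_\beta=\kappa B_{U'}+\nu$ with $\nu$ finite, which is a measure of type $(k,1)$.
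\end{proof}

\subsection{Relation $\bY^2=\mathbf 1$}
We now settle the case left open in \cite{BZ18,BZ21}.

\begin{corollary}\label{lmi}
Let $\beta$ be a nc sequence whose moment matrix satisfies $\bY^2=\mathbf 1$. For $a,h,n,u,v\in\RR$ put
$$e=(1,u,0,n,v,1)^t,\qquad D=\begin{pmatrix}0&1&0&2u&0&0\\0&0&1&0&u&0\end{pmatrix}^t,\qquad J=\begin{pmatrix}1&-v\\-v&a\end{pmatrix}.$$
Then $\beta$ admits a measure if and only if the following LMIs have a common solution:
$$\begin{pmatrix}1&u\\u&n-a\end{pmatrix}\succeq0,\qquad\begin{pmatrix}1&v\\v&a-h\end{pmatrix}\succeq0,\qquad\begin{pmatrix}\kappa^{-1}G_\beta&e&D\\e^t&h&0\\D^t&0&J\end{pmatrix}\succeq0 .$$
\end{corollary}

\begin{proof}
For $z=(u,0)$ and $V=\left(\begin{smallmatrix}n-u^2&v\\v&1\end{smallmatrix}\right)\succ0$ we have
\begin{equation}\label{Bmat}
B_U=\frac{ee^t}{\det V}+D(\adj V)^{-1}D^t .
\end{equation}
If $U\in\mc S(\beta)$, then $G_\beta(y^2-1)=0$ forces $B_U(y^2-1)=0$, so $z$ and $V$ have this shape. By taking a Schur complement we see that $a=n-u^2$ and $h=\det V$ solve the LMIs.

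Conversely, take a solution. Since $e\ne0$, we have $h>0$. Hence $J\succ0$, $\adj V\succeq J$ and $\det V\ge a-v^2\ge h$. By \eqref{Bmat} and the third LMI,
$$B_U\preceq h^{-1}ee^t+DJ^{-1}D^t\preceq\kappa^{-1}G_\beta .$$
So $U\in\mc S(\beta)$, and Theorem \ref{main} applies.
\end{proof}

\section{Atoms in the minimal measure}\label{minimal}

In this section we prove Theorem \ref{count}. As in \cite{BZ18,CY16}, we subtract atoms until a rank drops. Throughout, $G\in\mc G$, $\kappa=\kappa(G)>0$, $\mc S(G)\ne\emptyset$ and $R_U:=G-\kappa B_U$. We call $U\in\mc S(G)$ \textbf{good} if $R_U$ is finite and has rank at most 4. By Lemma \ref{cm}(2), a good point gives a measure of type $(k,1)$ with $k\le4$.

\begin{lemma}\label{bounded}
If $\mc S(G)$ is bounded, then it has an extreme point $U$ for which $R_U$ is finite.
\end{lemma}

\begin{proof}
Let $U$ maximize the strictly convex function $\tr U^2$ on $\mc S(G)$. Then $U$ is extreme. If a decomposition of $R_U$ had a term at infinity, Lemma \ref{absorb} would give $U'\in\mc S(G)$ with $\tr U'^2>\tr U^2$.
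\end{proof}

\subsection{Singular moment matrices}

\begin{proposition}\label{sing}
If $G$ is singular, then $\mc S(G)$ contains a good point.
\end{proposition}

\begin{proof}
For $U\in\mc S(G)$ we have $0\preceq R_U\preceq G$. So for $\Rank G\le4$ the statement follows from Theorem \ref{main}. Assume that $\ker G=\RR p$. Then $\mc S(G)$ is contained in
$$\mc U_p:=\{U\in\mc U:B_U(p)=0\}=\{U(z,V)\in\mc U:\ \nabla p(z)=0,\ E_U(p)=0\},$$
which is an open subset of an affine space of dimension at least 2. If $U\in\mc S(G)$ and $\Rank R_U=5$, then all nearby points of $\mc U_p$ belong to $\mc S(G)$. Hence
\begin{equation}\label{bdry}
\Rank R_U\le4\quad\text{on the boundary of }\mc S(G)\text{ in }\mc U_p .
\end{equation}
By Lemma \ref{bounded} we are done if $\mc S(G)$ is bounded.

Since $\mc U_p\ne\emptyset$, we may change variables and rescale $p$ so that it is one of
$$x^2+y^2-1,\qquad y^2-1,\qquad xy,\qquad xy-1 .$$
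In the first case $z=0$ and $\tr V=1$ on $\mc U_p$. In the second case $z_2=0$ and $V_{22}=1$, so on $\mc S(G)$
$$G(x^2)\ge\kappa(z_1^2+V_{11})^2/\det V\ge\kappa(z_1^2+V_{11}).$$
In both cases $\mc S(G)$ is bounded.

It remains to treat $p=xy-c$, $c\in\{0,1\}$, with $\mc S(G)$ unbounded. Suppose that there is no good point. On $\mc U_p$ we have $z=0$ and $V=\left(\begin{smallmatrix}a&c\\c&b\end{smallmatrix}\right)$. Put $\lambda=\kappa/\det V$. On $\mc S(G)$ we have $G(x^2)\ge\kappa a/b$ and $G(y^2)\ge\kappa b/a$, so $a/b$ stays in a compact subset of $(0,\infty)$.

Take a sequence in $\mc S(G)$ with $a,b\to\infty$. In each of its terms, increase $a$ as far as possible within $\mc S(G)$, and call the result $U_n$. Increasing $b$ instead gives $U_n'$. Along both new sequences $a,b\to\infty$ and $\lambda,\lambda a,\lambda b\to0$, and \eqref{bdry} applies. By Lemma \ref{cm}(1), terms at infinity can occur only in the two coordinate directions. By Lemma \ref{absorb} and the maximality of $a$, the direction $(1,0)$ does not occur in $R_{U_n}$. As $U_n$ is not good,
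$$R_{U_n}=\nu_n+\delta^\infty_{(0,d_n)},\qquad d_n\neq0,$$
where $\nu_n$ is finite and its points lie on $p=0$. The symmetric statement holds for $U_n'$. On $\Span\{1,x,y\}$ the forms $\nu_n$ converge to $G$, which is positive definite there. So for large $n$ the points of $\nu_n$ are not collinear.

\smallskip\noindent\textbf{Case 1: $c=0$.} Each axis contains a nonzero point of $\nu_n$. If each contained two, then together with the point at infinity they would give $\Rank R_{U_n}\ge5$. So some axis contains exactly one. Comparing the moments of $\nu_n$ of degrees $1,2,3$ along that axis gives
$$\beta_X\beta_{X^3}=(\beta_{X^2}-\kappa/b)^2\qquad\text{or}\qquad\beta_Y\beta_{Y^3}=(\beta_{Y^2}-\kappa/a)^2 .$$
Each equation holds for at most two values of $b$, resp.\ $a$. This contradicts $a,b\to\infty$.

\smallskip\noindent\textbf{Case 2: $c=1$.} The conic is smooth, so by \eqref{bdry} the form $\nu_n$ has exactly three points. Passing to subsequences, we may assume that $a/b\to\rho$ along $U_n$ and $a/b\to\rho'$ along $U_n'$.

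We first show that $\rho\ne\rho'$. The form $G$ is positive definite on $\Span\{1,x,y,x^2,y^2\}$. Let $M\succ0$ be the $2\times2$ Schur complement of its block indexed by $1,x,y$. On this span $R_{U_n}$ converges to a positive semidefinite form with Schur complement
$$M-\kappa\begin{pmatrix}\rho&1\\1&1/\rho\end{pmatrix}.$$
On $\Span\{1,x,y,x^2\}$ the form $R_{U_n}$ equals $\nu_n$ and is therefore singular. Hence $M_{11}=\kappa\rho$, and then $M_{12}=\kappa$ by semidefiniteness. Symmetrically, $M_{22}=\kappa/\rho'$. So $0<\det M=\kappa^2(\rho/\rho'-1)$, and $\rho\neq\rho'$.

Next, regard $\nu_n$ as a measure on $xy=1$. The integrals $r_j$ of $x^j$ are
$$(r_{-3},\dots,r_3)=(\beta_{Y^3},\ \beta_{Y^2}-\lambda b,\ \beta_Y,\ \beta_1-\lambda,\ \beta_X,\ \beta_{X^2}-\lambda a,\ \beta_{X^3}).$$
The matrix $H=(r_{i+j-3})_{i,j=0}^3$ annihilates the coefficient vector of the cubic whose roots are the $x$-coordinates of the three points. The same holds along $U_n'$. Both sequences of matrices have the same singular limit $H_0$. Deleting the last row and first column of $H_0$ leaves the matrix of $G$ on $y,1,x$, which is invertible. Hence $\ker H_0$ is spanned by one vector $C=(C_0,C_1,C_2,C_3)^t$, we have $\adj H_0=\gamma CC^t$, and $\gamma C_0C_3\ne0$. The cubic $\sum C_jx^j$ is a limit of real-rooted cubics, so it is real-rooted.

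Expanding the determinant at $H_0$ gives
$$0=\det H=-2\gamma\,(C_2C_3\,\lambda a+C_0C_1\,\lambda b)+O(\lambda+\lambda^2a^2+\lambda^2b^2).$$
Divide by $\lambda b$ and pass to the limit along both sequences. We get $C_2C_3\rho+C_0C_1=0=C_2C_3\rho'+C_0C_1$. Thus $C_1=C_2=0$. But $C_0+C_3x^3$ is not real-rooted, a contradiction.
\end{proof}

\subsection{Nonsingular moment matrices}
For $G\succ0$ and $w\in\RR^2$, let $p_w\in\mc P$ be determined by $G(p_w,q)=q(w)$ for all $q\in\mc P$.

\begin{lemma}\label{ellipse}
If $G\succ0$, then $p_w^{(2)}$ is definite for some $w\in\RR^2$.
\end{lemma}

\begin{proof}
Let $\mc O$ be the $G$-orthogonal complement of the affine polynomials. Choose an orthonormal basis $q_0,q_1,q_2$ of $\mc O$ with $q_0^{(2)}$ definite. Then $p_w^{(2)}=\sum_jq_j(w)q_j^{(2)}$. So it suffices to show that $[1:0:0]$ lies in the closure of the image of the rational map $\Phi=[q_0:q_1:q_2]$ on $\RR^2$.

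A nonzero $q\in\mc P$ that is nonnegative on $\RR^2$ is a sum of squares of affine polynomials. It has $G(q,1)>0$ and so is not in $\mc O$. Two real quadratic forms in three variables without a common nontrivial zero have a definite linear combination \cite{Cal64}. Hence the homogenizations of $q_1,q_2$ have a common real projective zero $\zeta$. If $q_0(\zeta)\ne0$, we are done by continuity.

Otherwise evaluation at $\zeta$ vanishes on $\mc O$, so it equals $G(\ell,\cdot)$ for an affine $\ell\ne0$. Since $G(\ell,\ell)>0$, the point $\zeta$ is not at infinity. We may assume that $\zeta=0$, and then $\ell(0)\ne0$. For affine $m$ we have $G(x\ell,m)=G(\ell,xm)=0$, and likewise for $y\ell$. So $\mc O$ has a basis $x\ell,y\ell,q$, where $q(0)=0$. In this basis
$$\Phi(sv)=\Big[v_1:v_2:\frac{q(sv)}{s\,\ell(sv)}\Big],\qquad s\in\RR,\ v\in\RR^2 .$$
The last coordinate is a fractional linear function of $s$. It is nonconstant for a dense set of $v$, since $q\notin\Span\{x\ell,y\ell\}$. So $\Phi$ has dense image.
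\end{proof}

\begin{proposition}\label{nonsing}
If $G\succ0$, there are $w\in\RR^2$ and $t\ge0$ such that $\mc S(G-t\delta_w)$ contains a good point.
\end{proposition}

\begin{proof}
Take $w$ from Lemma \ref{ellipse} and put $G_t=G-t\delta_w$. Then $\kappa(G_t)=\kappa$, and the sets $\mc S(G_t)$ decrease with $t$. Let $t_*=\sup\{t\geq0:\mc S(G_t)\ne\emptyset\}$ and $G_*=G_{t_*}\succeq0$. Either $G_*\succ0$ or $\ker G_*=\RR p_w$. By the choice of $t_*$,
\begin{equation}\label{notpd}
G_*-\kappa B_U\ \text{ is not positive definite for any }U\in\mc U .
\end{equation}
We will use the following elementary fact. Let $R_\varepsilon$ be a smooth family of forms with $R_0\succeq0$ and $\ker R_0=\RR p$. If $R_\varepsilon(p)$ has positive derivative at $0$, then $R_\varepsilon\succ0$ for small $\varepsilon>0$.

\smallskip\noindent\textbf{Claim 1:} There is no $V\succ0$ with $\det V=\kappa$ and $R:=G_*-\langle\cdot,V\rangle^2\succeq0$.

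\smallskip
Suppose there is. Since $\langle p_w,V\rangle\ne0$, we have $G_*\succ0$, and so $\Rank R\ge5$. For $z\in\RR^2$ and $\varepsilon>0$,
\begin{equation}\label{eps}
\kappa B_{U(z,V/\varepsilon)}(q)=\big(\varepsilon q(z)+\langle q,V\rangle\big)^2+\varepsilon\nabla q(z)^tV\nabla q(z),
\end{equation}
which tends to $\langle q,V\rangle^2$ as $\varepsilon\to0$. Thus $R\in\mc G$ and $\kappa(R)=0$. By \eqref{notpd}, $R$ is not positive definite, for this or any other $V\succ0$ of determinant $\kappa$.

So $\ker R=\RR p$. Here $\langle p,V\rangle^2=G_*(p)>0$, and we may assume that $\langle p,V\rangle>0$. By the fact above, $V$ is a critical point of $\langle p,\cdot\rangle$ on the surface $\det V=\kappa$. Hence $\nabla^2p$ is a positive multiple of $V^{-1}$. As $\Rank R=5$, Lemma \ref{cm}(1) shows that $p$ has more than one real zero. So $p(z)<0$ at the point $z$ where $\nabla p(z)=0$. For this $z$ and $q=p$, the derivative of \eqref{eps} at $\varepsilon=0$ is $2p(z)\langle p,V\rangle<0$. This contradicts \eqref{notpd}.

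\smallskip\noindent\textbf{Claim 2:} $\mc S(G_*)$ is nonempty and bounded.

\smallskip
Suppose that $\mc S(G_t)$ is unbounded for some $t\geq0$. Being closed and convex, it contains a ray $U(z,V_0+sV)$, $s\ge0$, with $0\ne V\succeq0$. Since $B_U(x^2+y^2)$ is bounded along the ray, $V\succ0$. Scale $V$ so that $\det V=\kappa$ and let $s\to\infty$. We obtain $G_t\succeq\langle\cdot,V\rangle^2$, and in particular $(\tr V)^2\le G(x^2+y^2)$.

If all nonempty $\mc S(G_t)$, $t\geq0$, were unbounded, a limit of such matrices $V$ as $t\to t_*$ would contradict Claim 1. So one of them is nonempty and compact, and Claim 2 follows because the sets are nested.

\smallskip
If $G_*$ is singular, Proposition \ref{sing} finishes the proof. Assume that $G_*\succ0$. By Lemma \ref{bounded} there is $U\in\mc S(G_*)$ for which $R:=G_*-\kappa B_U$ is finite. By \eqref{notpd} it only remains to exclude that $\ker R=\RR p$ for some $p\neq0$.

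In that case $B_U(p)>0$, and by \eqref{notpd} the point $U$ is critical for the function $U\mapsto B_U(p)$. Change variables so that $z=0$ and $V=I$. Put $g=\nabla p(0)$, $\Gamma=\frac12\nabla^2p$ and $\alpha=p(0)+\tr\Gamma$, so that $B_U(p)=\alpha^2+|g|^2$. Differentiating in $V$ and in $z$ gives
$$2\alpha\Gamma+gg^t=(\alpha^2+|g|^2)I,\qquad\alpha g+2\Gamma g=0 .$$
If $\alpha=0$, the first equation gives $g=0$, contrary to $B_U(p)>0$. So $\alpha\ne0$. Applying the first equation to $g$ gives $2\Gamma g=\alpha g$, and then $g=0$ by the second. Hence $\Gamma=\frac\alpha2I$ and $p=\frac\alpha2(x^2+y^2)$. This polynomial has only one zero, so $\Rank R\le1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
A nc sequence needs an atom of size greater than 1. So by Theorem \ref{main} a minimal measure has type $(k,1)$. The upper bounds follow from \eqref{split} and Propositions \ref{sing} and \ref{nonsing}.

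For the lower bounds we compare dimensions of semialgebraic sets. A weighted atom of size 2 contributes 6 parameters $(\lambda,z,V)$, and one of size 1 contributes 3. So the sequences with $k\le3$ form a set of dimension at most 15. By Theorem \ref{main}, the sequences with $\kappa>0$ and $G_\beta\succ\kappa B_U$ for some $U$ admit measures. They are nonsingular and form a nonempty open subset of $\RR^{16}$.

Under the relation $\bX^2+\bY^2=\mathbf 1$, the atom of size 2 has $z=0$ and $\tr V=1$, and the atoms of size 1 lie on the unit circle. So the nc sequences with $k\le3$ depend on at most $3+2\cdot3=9$ parameters. The finite forms supported on the circle fill a cone of dimension 9. Adding positive multiples of $A_{0,I/2}$ gives a set of dimension 10 of singular nc sequences that admit measures.
\end{proof}

\section{Positive definite $\mc M_2$ without a measure}\label{pd}

In this section we prove Theorem \ref{counter}. The example is a perturbation of a moment matrix of rank 4 that violates the conditions of \cite[Theorem 3.1]{BZ18}.

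\begin{proof}[Proof of Theorem \ref{counter}]
The moment sequence of any atom is a positive combination of those of atoms of size at most 2. For a noncommuting atom this is Theorem \ref{main}, and a commuting atom can be diagonalized. Atoms of size 1 can be viewed as scalar $2\times2$ matrices. This proves (1).

\smallskip\noindent\textbf{Claim 1:} The polynomial \eqref{f} is trace-positive.

\smallskip
By (1) it suffices to consider an atom of size 2, with parameters $(z,V)$. Put
$$\zeta=z_1+iz_2,\quad\omega=V_{11}-V_{22}+2iV_{12},\quad r=|\zeta|,\quad\tau=\tr V,\quad n=|\zeta^2+\omega|,\quad\sigma=r^2+\tau .$$
From \eqref{AB} we get
$$A_{z,V}(x^2+y^2-2)\ge(\sigma-2)^2,\qquad A_{z,V}(x^2-y^2)+A_{z,V}(2xy)=n^2+4r^2\tau .$$
Moreover, $\Tr X^3=z_1^3+3z_1V_{11}$ and $\Tr YXY=z_1z_2^2+z_1V_{22}+2z_2V_{12}$, so
$$\Tr(X^3-3YXY)=\operatorname{Re}(\zeta^3+3\zeta\omega)\le3rn+2r^3 .$$
Since $|\omega|\le\tau$, we have $n\ge r^2-\tau$ and hence $n^2\ge r^4-2r^2\tau$. Therefore
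$$3n^2+24r^2\tau\ge3r^2\sigma,\qquad3n^2-3rn\ge-\tfrac34r^2,\qquad2r^3\le r^2(\sigma+1).$$
Combining these estimates gives
$$\Tr f\ge6(\sigma-2)^2+6n^2+24r^2\tau-3rn-2r^3\ge6(\sigma-2)^2+r^2\big(2\sigma-\tfrac74\big).$$
The right-hand side is nonnegative if $\sigma\ge1$. If $\sigma<1$, then $r<1$ and it exceeds $6-\frac74$.

\smallskip\noindent\textbf{Claim 2:} For $0<t<\frac1{24}$ define a tracial sequence $\beta$ by
\begin{gather*}
\beta_1=\beta_{X^2}=\beta_{Y^2}=1,\qquad\beta_{X^3}=t,\qquad\beta_{XY^2}=-t,\\
\beta_{X^4}=\beta_{Y^4}=1+2t^2,\qquad\beta_{X^2Y^2}=1-t^2,\qquad\beta_{XYXY}=5t^2-1,
\end{gather*}
with the remaining free entries equal to $0$. Then $\mc M_2\succ0$ and $L_\beta(f)<0$.

\smallskip
We have $\kappa=1-3t^2>0$. In the basis
$$1,\quad x,\quad y,\quad q_1=x^2-1-tx,\quad q_2=xy+ty,\quad q_3=y^2-1+tx$$
the matrix of $G_\beta$ is $\diag(1,1,1,t^2,t^2,t^2)$. So $\mc M_2\succ0$ by \eqref{split}. Since
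$$x^2+y^2-2=q_1+q_3,\qquad x^2-y^2=q_1-q_3+2tx,\qquad2xy=2q_2-2ty,$$
we obtain $L_\beta(f)=6(2t^2+6t^2+8t^2)-4t=96t^2-4t<0$.

\smallskip
Claims 1 and 2 show that $\beta$ admits no measure, which is (3). Finally, suppose that $f-\sum g_j^*g_j$ is a sum of commutators. Then $\deg g_j\le2$ for all $j$. Otherwise the homogeneous parts of the $g_j$ of top degree would vanish on all pairs of symmetric matrices, which no nonzero element of $\RR\langle X,Y\rangle$ does. Hence $L_\beta(f)=\sum L_\beta(g_j^*g_j)\ge0$, contrary to Claim 2. This proves (2).
\end{proof}

\begin{remark}
The conflict with \cite[Theorem 3.1]{BK10} can be checked without Theorem \ref{main} and without Claim 2. That theorem asserts a decomposition into hermitian squares and commutators for every quartic with nonnegative trace on $2\times2$ matrices, and Claim 1 verifies this hypothesis for $f$ directly. But $\Tr f=0$ at
$$X=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad Y=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
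So every $g_j$ in such a decomposition would vanish at this pair, and would thus be a linear combination of $X^2-1$, $Y^2-1$ and $XY+YX$. Then $\sum g_j^*g_j$ would contain only words of even length. However, $X^3$ has coefficient $-1$ in $f$ and coefficient $0$ in every commutator.
\end{remark}

\end{document}
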